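# Smooth Convex Drums with Almost the Same Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct noncongruent, strictly convex domains with real analytic boundary in $\mathbb R^n$ whose Dirichlet eigenvalues coincide exactly, multiplicities included, apart from a proportion that is exponentially small in $n$. Any prescribed number of initial eigenvalues and heat invariants can be made to agree as well. The construction rests on the fact that $\mathbb R^2$ and $\mathbb R^4$ give rise to the same radial equations, with different multiplicities. A parity symmetry makes most of the difference cancel.

## 1. Kac's question for smooth drums

Let $\Omega$ be a bounded domain in $\mathbb R^n$. Write $m_\Omega(t)$ for the multiplicity of $t$ as an eigenvalue of the Dirichlet Laplacian, and put $N_\Omega(\lambda)=\sum_{t\le\lambda}m_\Omega(t)$. Kac [13] asked whether $m_\Omega$ determines $\Omega$ up to congruence. Gordon, Webb and Wolpert [9] showed that it does not, even in the plane. Their domains have corners and are not convex. The planar question is still open for smooth domains and for convex domains [5], and I know of no smooth counterexample in any dimension.

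Given two domains $\Omega_+$ and $\Omega_-$, list their eigenvalues up to $\lambda$ with multiplicity, and cancel equal eigenvalues in pairs. The number and the proportion of eigenvalues left over are
$$E(\lambda)=\sum_{t\le\lambda}\bigl|m_{\Omega_+}(t)-m_{\Omega_-}(t)\bigr|,\qquad 
\delta(\lambda)=\frac{E(\lambda)}{N_{\Omega_+}(\lambda)+N_{\Omega_-}(\lambda)},$$
with $\delta(\lambda)=0$ if both lists are empty. Only exact coincidences are cancelled, so closeness of the two shapes does not by itself make $\delta$ small.

**Theorem 1.** *Let $n\ge6$, let $\varepsilon>(3/4)^{\lfloor n/6\rfloor}$, and let $M$ be a positive integer. There are bounded, centrally symmetric, convex domains $\Omega_\pm\subset\mathbb R^n$, whose boundaries are real analytic and have positive principal curvatures, such that:*

1. *$\delta(\lambda)\le\varepsilon$ for every $\lambda$;*
2. *the domains have the same first $M$ eigenvalues and the same first $M$ heat invariants;*
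3. *no nonempty open piece of $\partial\Omega_-$ is congruent to a piece of $\partial\Omega_+$.*

Thus no fixed proportion of the spectrum short of the whole determines a smooth convex body in all dimensions. This falls short of a smooth counterexample to Kac's question, which would require $\delta\equiv0$. I do not claim that these domains are isospectral.

Similar arguments give three further examples.

**Theorem 2.**

(a) *For $n$ and $\varepsilon$ as above, there are connected smooth bounded domains in $\mathbb R^n$ with different Betti numbers and with $\limsup_{\lambda\to\infty}\delta(\lambda)\le\varepsilon$.*

(b) *For every $\varepsilon>0$ there are noncongruent convex plane domains with $\delta(\lambda)\le\varepsilon$ for every $\lambda$.*

(c) *For every $n\ge3$ there are convex domains in $\mathbb R^n$ that are not isospectral but satisfy $\delta(\lambda)=O(\lambda^{-1/2})$.*

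The domains in (b) and (c) have corners. Yau [18] asked whether two plane domains must be isospectral if their spectra agree outside a set of density zero. Part (c) answers the analogous question negatively in every higher dimension. For compact locally symmetric spaces, finitely many exceptions are ruled out by Bhagwat and Rajan [3].

The first isospectral Euclidean domains were found in dimension four by Urakawa [17], using the spherical reflection chambers studied by Bérard and Besson [2]. See also the convex examples of Gordon and Webb [8]. The planar examples come from Sunada's method [16] in the form given by Bérard [1]. All of these constructions reflect eigenfunctions across flat walls, and the walls produce corners. Smooth examples are known for related problems: Fulling and Kuchment [6] discuss nonconvex domains with equal wave invariants, and Hu, Shi and Tang [12] have constructed strictly convex plane domains with equal Steklov spectra. In the other direction, Hezari and Zelditch [11] proved that nearly circular ellipses are determined by their spectra among smooth domains.

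Our proof uses no walls. We compare the operators one symmetry type at a time, as in Gordon's work on closed manifolds [7]. The coincidence of radial equations in dimensions differing by two is known in physics as interdimensional degeneracy [10]. Averaging over a subgroup of index two, so that only an alternating term distinguishes the two objects, is adapted from Larsen and Pink [14].

Throughout, $B_R$ is the open ball of radius $R$ about the origin, $B=B_1$, and $j_{\nu,l}$ is the $l$th positive zero of the Bessel function $J_\nu$. We use Weyl's law $N_\Omega(\lambda)\sim c_n|\Omega|\lambda^{n/2}$. We also use the standard facts that $j_{\nu,l}$ increases with $\nu\ge0$ and that $j_{\nu,l}\ge\max(\nu,l)$.

## 2. Separation of variables

Let $\Omega$ be a bounded open subset of
$$\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}\times\mathbb R^e,\qquad d_i\in\{2,4\},$$
invariant under $O(d_1)\times\dots\times O(d_k)$. Its *profile* is
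$$D=\{(|w_1|,\dots,|w_k|,z):(w_1,\dots,w_k,z)\in\Omega,\ \text{all }w_i\ne0\}.$$
For a vector $\nu=(\nu_1,\dots,\nu_k)$ of nonnegative integers, let $H_\nu(D)$ be the operator on $L^2(D,dr\,dz)$ associated with the closure of the form
$$\int_D\Bigl(|\nabla\phi|^2+\sum_{i=1}^k\frac{\nu_i^2-\frac14}{r_i^2}|\phi|^2\Bigr)\,dr\,dz,\qquad\phi\in C_c^\infty(D).\tag{1}$$
The form is nonnegative by Hardy's inequality, and it does not involve the dimensions $d_i$. Put
$$h_2(0)=1,\qquad h_2(a)=2\quad(a\ge1),\qquad h_4(a)=a^2\quad(a\ge0).$$

**Proposition 3.** *The Dirichlet Laplacian of $\Omega$ is unitarily equivalent to the direct sum of the operators $H_\nu(D)$, each repeated $\prod_i h_{d_i}(\nu_i)$ times.*

*Proof.* Let $Z$ be the union of the subspaces $\{w_i=0\}$. These have codimension at least two, so $C_c^\infty(\Omega\setminus Z)$ is dense in $H_0^1(\Omega)$.

Expand functions in an orthonormal basis of products $Y_1\cdots Y_k$, where $Y_i$ is a spherical harmonic of degree $\ell_i$ on $S^{d_i-1}$. The projections onto the terms preserve $C_c^\infty(\Omega\setminus Z)$. They are orthogonal both in $L^2$ and for the Dirichlet integral. Write one term as
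$$u=\phi(r,z)\prod_i r_i^{-(d_i-1)/2}\,Y_i .$$
Then $\|u\|=\|\phi\|$. Integration by parts turns $\int|\nabla u|^2$ into (1) with $\nu_i=\ell_i+d_i/2-1$, because
$$\ell(\ell+d-2)+\tfrac14(d-1)(d-3)=(\ell+d/2-1)^2-\tfrac14 .$$
The space of harmonics of degree $\ell_i$ has dimension $h_{d_i}(\nu_i)$. ∎

Taking every $d_i=2$ shows that each $H_\nu(D)$ has discrete spectrum. Let $N_\nu(D,\lambda)$ be its counting function. By the min-max principle, it increases with $D$.

The profile $A$ of the unit ball does not depend on the $d_i$. It will serve as our comparison domain.

**Proposition 4.** *The number $N_\nu(A,\lambda)$ depends on $\nu$ only through $|\nu|=\sum_i\nu_i$. It is at most $\lambda^{(k+e)/2}$, and it vanishes unless every $\nu_i\le\sqrt\lambda$.*

*Proof.* Take every $d_i=2$. Then $H_\nu(A)$ is the Dirichlet Laplacian of the unit ball in $\mathbb C^k\times\mathbb R^e$, restricted to functions of weight $\nu$ under the rotations of the $k$ complex coordinates. The polynomials of this weight are
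$$\zeta_1^{\nu_1}\cdots\zeta_k^{\nu_k}\,F(|\zeta_1|^2,\dots,|\zeta_k|^2,z),$$
with $F$ an arbitrary polynomial. Their dimension in degree $\ell$ depends only on $\ell-|\nu|$. The same holds for the harmonic ones, whose dimension is the difference of the dimensions in degrees $\ell$ and $\ell-2$. Each harmonic of degree $\ell$ contributes a list of eigenvalues depending only on $\ell$. This proves the first assertion.

For the other two, enlarge $A$ to $(0,1)^k\times(-1,1)^e$, the profile of a product of discs and intervals. There the eigenvalues of $H_\nu$ are
$$\sum_{i=1}^k j_{\nu_i,l_i}^2+\frac{\pi^2}{4}\sum_{i=k+1}^{k+e}l_i^2,\qquad l_i\ge1 .$$
If such a number is at most $\lambda$, then every $\nu_i$ and every $l_i$ is at most $\sqrt\lambda$. ∎

## 3. Twins

Put $p=\lfloor n/6\rfloor$ and $e=n-6p$. Write points of $\mathbb R^n$ as
$$w=(x_1,y_1,\dots,x_p,y_p,z),\qquad x_j\in\mathbb R^2,\quad y_j\in\mathbb R^4,\quad z\in\mathbb R^e .$$
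Let $\tau_j$ interchange the two profile coordinates $|x_j|$ and $|y_j|$. Call two bounded $(O(2)\times O(4))^p$-invariant domains $\Omega_\pm$ *twins* if their profiles satisfy
$$\tau_jD_+=D_-\qquad\text{for every }j=1,\dots,p .$$
Since $x_j$ and $y_j$ have different dimensions, $\tau_j$ does not come from an isometry of $\mathbb R^n$. The next theorem shows that each $\tau_j$ nevertheless gains a factor $3/4$ in the number of unmatched eigenvalues.

**Theorem 5.** *If $\Omega_\pm$ are twins contained in $B_R$, then for $\lambda\ge1$,*
$$E(\lambda)\le2\,(3/4)^p\,N_B(R^2\lambda)+C\lambda^{n/2-1},$$
*where $C$ depends only on $n$ and $R$.*

*Proof.* Write $\nu=(a_1,b_1,\dots,a_p,b_p)$, and let $m_\nu(t)$ be the multiplicity of $t$ for $H_\nu(D_+)$. Split $\mu(a,b)=h_2(a)h_4(b)$ into its symmetric and antisymmetric parts:
$$S(a,b)=\tfrac12\bigl(\mu(a,b)+\mu(b,a)\bigr),\qquad T(a,b)=\tfrac12\bigl(\mu(a,b)-\mu(b,a)\bigr).$$

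For $\sigma\in\{\pm1\}^p$, let $\tau_\sigma$ be the product of those $\tau_j$ with $\sigma_j=-1$. It acts on the indices $\nu$ as well. If $\prod_j\sigma_j=\pm1$, then $\tau_\sigma D_+=D_\pm$, so $H_{\tau_\sigma\nu}(D_\pm)$ is unitarily equivalent to $H_\nu(D_+)$. By Proposition 3, for every such $\sigma$,
$$m_{\Omega_\pm}(t)=\sum_\nu m_\nu(t)\prod_{j=1}^p\bigl(S(a_j,b_j)+\sigma_jT(a_j,b_j)\bigr).$$
The sum is finite, by Proposition 4.

Average this identity over all $\sigma$ with the given product. A monomial $\prod_{j\in J}\sigma_j$ has mean zero unless $J$ is empty or is all of $\{1,\dots,p\}$. Hence
$$m_{\Omega_\pm}(t)=\sum_\nu m_\nu(t)\Bigl(\prod_jS(a_j,b_j)\pm\prod_jT(a_j,b_j)\Bigr).\tag{2}$$

Put $\Lambda=R^2\lambda$, and use Proposition 4 to write $N_\nu(A,\Lambda)=\Phi(|\nu|)$. Monotonicity and scaling give $N_\nu(D_+,\lambda)\le\Phi(|\nu|)$. Group the indices according to the sums $s_j=a_j+b_j$, and set
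$$S_s=\sum_{a+b=s}S(a,b)=\sum_{a+b=s}\mu(a,b),\qquad T_s=\sum_{a+b=s}|T(a,b)| .$$
From (2), and from Proposition 3 applied to the ball,
$$E(\lambda)\le2\sum_{s_1,\dots,s_p}\Phi\Bigl(\sum_js_j\Bigr)\prod_jT_{s_j},
\qquad
N_B(\Lambda)=\sum_{s_1,\dots,s_p}\Phi\Bigl(\sum_js_j\Bigr)\prod_jS_{s_j}.\tag{3}$$

It remains to compare $T_s$ with $S_s$. Both vanish for $s=0$. For $s\ge1$,
$$S_s=2\sum_{b=0}^sb^2-s^2=\frac{2s^3+s}{3}.$$
The two endpoint terms of $T_s$ equal $s^2/2$ each, and the other terms equal $|a^2-b^2|=s|s-2a|$. Therefore
$$T_s=s^2+s\Bigl\lfloor\frac{(s-1)^2}{2}\Bigr\rfloor\le\frac{s^3+s}{2}=\frac34S_s+\frac s4 .$$

Insert this bound in (3) and expand the product. The term containing only the factors $\frac34S_{s_j}$ contributes $2(3/4)^pN_B(\Lambda)$. Every other term contains at least one factor $s_j/4$. By Proposition 4, only $s_j\le2\sqrt\Lambda$ occur, and $\Phi\le\Lambda^{p+e/2}$. Over this range, $\sum S_s=O(\Lambda^2)$ and $\sum s=O(\Lambda)$. The other terms thus contribute
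$$O\bigl(\Lambda^{2p-1}\Lambda^{p+e/2}\bigr)=O(\lambda^{n/2-1}).\qquad∎$$

## 4. Construction of the smooth convex pairs

We now prove Theorem 1. The estimate just obtained controls the high eigenvalues uniformly over all twins close to the ball. The Borsuk–Ulam theorem will take care of the low ones.

**The high eigenvalues.** Choose $R>1$ with $(3/4)^pR^{2n}<\varepsilon$, and consider twins satisfying
$$B_{1/R}\subset\Omega_\pm\subset B_R.\tag{4}$$
For these, $N_{\Omega_\pm}(\lambda)\ge N_B(R^{-2}\lambda)$. For large $\lambda$, Theorem 5 gives
$$\delta(\lambda)\le\frac{2(3/4)^pN_B(R^2\lambda)+C\lambda^{n/2-1}}{2N_B(R^{-2}\lambda)} .$$
The right side does not depend on the twins, and by Weyl's law it tends to $(3/4)^pR^{2n}$. So there is a $\lambda_0$ such that all twins satisfying (4) have $\delta(\lambda)\le\varepsilon$ for $\lambda\ge\lambda_0$. Put
$$K=\max\{M,\,N_B(R^2\lambda_0)\},\qquad L=K+M .$$

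**The domains.** Let $q_j=|x_j|^2-|y_j|^2$. For a real homogeneous polynomial $f$ of degree $L$ in two variables, put
$$P_f(w)=q_1\cdots q_p\,f\bigl(q_1^2,|w|^4\bigr).$$
This is homogeneous of even degree $d=2p+4L$. Define
$$\Omega_f=\{w:|w|^d+P_f(w)<1\}.$$

For small $f$, the boundary is the analytic radial graph $r=(1+P_f(\omega))^{-1/d}$ over the unit sphere. It tends smoothly to the sphere as $f\to0$. Fix a Euclidean norm on the $(L+1)$-dimensional space of polynomials $f$. Choose a sphere $\mathcal S$ about zero in this space, so small that for every $f\in\mathcal S$ the domain $\Omega_f$ lies between $B_{1/R}$ and $B_R$ and its boundary has positive principal curvatures. These domains are convex and centrally symmetric.

The interchange $\tau_j$ changes the sign of $q_j$ and preserves $|w|$ and the other $q_i$. It therefore changes the sign of $P_f$. Hence $\Omega_f$ and $\Omega_{-f}$ are twins.

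**The low eigenvalues.** Let $I(f)\in\mathbb R^L$ list the first $K$ eigenvalues and the first $M$ heat invariants of $\Omega_f$. The eigenvalues depend continuously on $f$, by monotonicity and scaling. The heat invariants are the coefficients in the small-time expansion of the heat trace. The first is a multiple of the volume, and the rest are boundary integrals of universal polynomials in the second fundamental form and its covariant derivatives [4]. So they too depend continuously on $f$.

The Borsuk–Ulam theorem says that a continuous map from an $L$-sphere to $\mathbb R^L$ takes the same value at some pair of antipodal points. Choose $f\in\mathcal S$ with $I(f)=I(-f)$, and put $\Omega_\pm=\Omega_{\pm f}$. Then assertion 2 holds.

Each domain has at most $K$ eigenvalues up to $\lambda_0$, and the first $K$ eigenvalues agree. Thus $\delta(\lambda)=0$ for $\lambda\le\lambda_0$, which completes assertion 1.

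**Noncongruence.** Suppose that an isometry $U$ of $\mathbb R^n$ carries an open piece of $\partial\Omega_-$ into $\partial\Omega_+$. The function $(|w|^d+P_f)\circ U-1$ then vanishes on an open subset of the connected analytic hypersurface $\partial\Omega_-$, and hence on all of it. Both boundaries are closed connected hypersurfaces, so $U\Omega_-=\Omega_+$. The map $U$ preserves the center of symmetry and is therefore orthogonal. By homogeneity,
$$P_f\circ U=-P_f.\tag{5}$$

Over $\mathbb C$, the polynomial $P_f$ is a nonzero constant times a product of quadratic forms of the types
$$q_i,\qquad |w|^2,\qquad q_1-c|w|^2\quad(c\in\mathbb C).$$
The form $q_j\circ U$ has rank six, so it is irreducible. By (5) it divides $P_f$, and so it is proportional to one of these factors. We compare the eigenvalues of the corresponding symmetric matrices.

- Since $q_j\circ U$ is indefinite, it is not a multiple of $|w|^2$.
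- Its distinct eigenvalues are $\pm1$, together with $0$ if $n>6$, and they sum to zero. The distinct eigenvalues of a nonzero multiple of $q_1-c|w|^2$ sum to zero only if $c=0$.

Hence $q_j\circ U=\kappa q_i$ for some $i$. The eigenvalue $1$ has multiplicity two and $-1$ has multiplicity four, which forces $\kappa=1$.

Thus $U$ permutes the $q_j$ and preserves their product. Equation (5) becomes
$$f(q_i^2,|w|^4)=-f(q_1^2,|w|^4)$$
for some $i$. For each $t\in[-\frac12,\frac12]$ there is a unit vector with $q_1=q_i=t$. Evaluating there gives $f(t^2,1)=0$, so $f=0$. This contradicts $f\in\mathcal S$ and proves assertion 3. ∎

## 5. Further examples

We prove the three parts of Theorem 2 in turn.

**(a) Different Betti numbers.** Put $\rho=1/(2\sqrt p)$. For $J\subset\{1,\dots,p\}$, let $\Sigma_J\subset B$ be defined by $z=0$ and
$$(|x_j|,|y_j|)=\begin{cases}(\rho,0),&j\in J,\\(0,\rho),&j\notin J.\end{cases}$$
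These are disjoint products of circles and three-spheres, with $\dim\Sigma_J=3p-2|J|$. Form $\Omega_+$ by removing from $B$ the closed $\eta$-neighborhoods of the $\Sigma_J$ with $|J|$ even. Form $\Omega_-$ in the same way with $|J|$ odd.

For small $\eta$, both sets have smooth boundary. The distance to $\Sigma_J$ equals the distance to the corresponding point in profile coordinates, so the two sets are twins. Theorem 5 and Weyl's law give
$$\limsup_{\lambda\to\infty}\delta(\lambda)\le(3/4)^p\frac{2|B|}{|\Omega_+|+|\Omega_-|},$$
which is less than $\varepsilon$ for small $\eta$.

For $i>0$, Alexander duality identifies $\widetilde H_{n-1-i}(\Omega_\pm)$ with the direct sum of the groups $H^i(\Sigma_J)$ over the removed submanifolds. Taking $i=n-1$ shows that both sets are connected. Taking $i=3p$ gives
$$b_{n-1-3p}(\Omega_+)=1,\qquad b_{n-1-3p}(\Omega_-)=0 .$$

**(b) Convex plane domains.** Here we use the dihedral mechanism behind the mixed boundary value examples of Levitin, Parnovski and Polterovich [15]. Choose an even integer $k>1/\varepsilon$, and $R>1$ with $R^4<2$. For
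$$g(\theta)=\sum_{j=0}^Lc_j\cos\bigl((2j+1)k\theta\bigr),$$
let $V_g=\{r<1+g(\theta)\}$, and let $\Omega_g$ be its upper half. If the coefficients are small, $V_g$ is strictly convex and lies between $B_{1/R}$ and $B_R$.

The domain $V_g$ is invariant under the dihedral group generated by the reflections $\alpha$ and $\beta$ in the lines $\theta=0$ and $\theta=\pi/k$. Since $g(\theta+\pi/k)=-g(\theta)$, the spectra of $\Omega_g$ and $\Omega_{-g}$ are the $\alpha$-odd and $\beta$-odd parts of the spectrum of $V_g$.

In every two-dimensional irreducible representation of this group, each reflection has a one-dimensional odd subspace. So unmatched eigenvalues can come only from the two characters taking different values on $\alpha$ and $\beta$. On a disc, these characters involve only angular frequencies that are positive multiples of $k$. Since $j_{\nu,l}$ increases with $\nu$, such frequencies account for at most $1/k$ of the eigenvalues of the disc below any level. Monotonicity within each symmetry type now gives
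$$E(\lambda)\le N_B(R^2\lambda)/k .$$

Both domains contain a half-disc of radius $1/R$. By Weyl's law, $\delta(\lambda)\le R^4/k+o(1)$ uniformly in $g$. Replacing $k$ by $2k$ at the outset, we obtain $\delta(\lambda)\le\varepsilon$ beyond some $\lambda_0$ independent of $g$ and $L$. Take $L>N_B(R^2\lambda_0)$. As in §4, the Borsuk–Ulam theorem supplies a small $g\ne0$ for which the first $L$ eigenvalues agree. Then $\delta(\lambda)\le\varepsilon$ for all $\lambda$.

A congruence between $\Omega_g$ and $\Omega_{-g}$ must match their straight sides. As $k$ is even, both sides have the origin as midpoint. The congruence is therefore the identity or $\theta\mapsto\pi-\theta$. Both maps preserve $g$, so a congruence would force $g=-g$.

**(c) Exceptions of density zero.** In $\mathbb R^3$, let $\Omega_+$ be the intersection of $B$ with a chamber of the reflection group of the regular tetrahedron. Let $\Omega_-$ be the intersection of $B$ with a wedge of angle $\pi/12$ whose edge passes through the origin. Both domains are convex. Their Dirichlet eigenfunctions are the eigenfunctions of $B$ that are odd under every reflection in the corresponding group.

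The first group has six reflections and basic invariants of degrees $2,3,4$. The second has twelve reflections and basic invariants of degrees $1,2,12$. The odd polynomials are the invariant multiples of the product of the linear forms defining the mirrors. So, as in [2], the numbers $c_\pm(\ell)$ of independent odd spherical harmonics of degree $\ell$ satisfy
$$\sum_\ell c_+(\ell)t^\ell=\frac{t^6}{(1-t^3)(1-t^4)},\qquad
\sum_\ell c_-(\ell)t^\ell=\frac{t^{12}}{(1-t)(1-t^{12})}.$$
Both coefficients equal $\ell/12+O(1)$.

Each such harmonic contributes the eigenvalues $j_{\ell+1/2,l}^2$, $l\ge1$. Only $O(\lambda)$ pairs $(\ell,l)$ occur below $\lambda$, so $E(\lambda)=O(\lambda)$. Weyl's law gives $\delta(\lambda)=O(\lambda^{-1/2})$. The first eigenvalues are $j_{13/2,1}^2$ and $j_{25/2,1}^2$, which differ.

For $n>3$, multiply both domains by the unit cube in $\mathbb R^{n-3}$. Then $E(\lambda)=O(\lambda^{(n-1)/2})$, and the first eigenvalues still differ. ∎
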